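\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A Short Proof of the $x^{5/8}$ Bound for Packing and Covering\\
a Large Square with Unit Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016, Wang, Dong and Li showed that a large square of side $x$ can be packed, and also covered, by unit squares with waste at most $(16\sqrt2+38)x^{5/8}$. Their proof is a simultaneous induction over three shapes. We give a short direct proof of their bounds for all three shapes and both problems, with smaller constants; for the square the bound becomes $53x^{5/8}$. The main step cuts a trapezoid into parallel bands at one fixed angle, and cuts each band once more at a place given by a residue modulo an integer.
\end{abstract}

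\section{Introduction}

Erd\H{o}s and Graham \cite{EG} discovered in 1975 that slightly tilted unit squares can fill a square of side $x$ up to an area of $O(x^{7/11})$. Estimating the least unfilled area is the Packing Waste Problem. Its dual, the Covering Waste Problem, asks for the least excess area of a covering. Roth and Vaughan \cite{RV} showed that the packing exponent is at least $1/2$.

Karabash and Soifer \cite{KS} reached the exponent $7/11$ for covering. For both problems, Chung and Graham \cite{CG09} obtained $O(x^{(3+\sqrt2)/7}\log x)$, and Wang, Dong and Li \cite{WDL} obtained $O(x^{5/8})$ with explicit constants. For packing, $O(x^{3/5})$ was claimed in \cite{CG20}. That argument has an error \cite{AB}, but the bound has been proved independently by McClenagan \cite{McC} and Bui \cite{Bui}, with unspecified constants.

Here we reprove Theorems 1 and 2 of \cite{WDL}, borrowing three ideas. The reduction from a square to thin trapezoids goes back to \cite{EG}. Inside a trapezoid, \cite{WDL} varies the number of upright columns so that the remaining stacks of squares have nearly equal tilts. Parallel tilted stacks that meet upright columns along a staircase appear in \cite{Bui,McC}.

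In \cite{WDL,Bui,McC} the tilt changes along the trapezoid, and much of the work goes into controlling these changes. Our simplification is to fix a single tilt $\alpha$ by $\sec\alpha=1+1/N$, with $N$ an integer. The right number of upright columns is then a residue modulo $N$. No induction, series expansion or matching of different tilts is needed, and the same construction serves for covering. We do not recover the packing exponent $3/5$. No result from the cited papers is used in the proofs.

\section{Preliminary}

For a polygon $A$ of area $S(A)$, put
\begin{align*}
W(A)&=S(A)-\max\{n: A\text{ contains $n$ unit squares with disjoint interiors}\},\\
W'(A)&=\min\{n: A\text{ can be covered by $n$ unit squares}\}-S(A).
\end{align*}
Both functions are subadditive under dissection and vanish on rectangles with integer sides. For a square of side $x$ we write $W(x)$ and $W'(x)$. The fractional part of $r$ is $\{r\}=r-\lfloor r\rfloor$.

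A \emph{bar} is a trapezoid, possibly a parallelogram, with two parallel sides at distance $1$. The other two sides are its \emph{ends}. Its \emph{length} $\ell$ is the distance between the midpoints of the ends, and equals its area. The bar has \emph{skew at most $\tau$} if each end makes an angle at most $\arctan\tau$ with the normal to the parallel sides.

Along such a bar $B$, each end extends at most $\tau/2$ to either side of its midpoint. So $B$ lies in a $1\times(\ell+\tau)$ rectangle and, if $\ell>\tau$, contains a $1\times(\ell-\tau)$ rectangle. Using a single stack of unit squares, we get
\begin{align}
W(B)&\le \ell-\lfloor \ell-\tau\rfloor=\tau+\{\ell-\tau\},\label{e:pack}\\
W'(B)&\le \lceil \ell+\tau\rceil-\ell=\tau+\{-\ell-\tau\}.\label{e:cover}
\end{align}
(If $\ell\le\tau$, then \eqref{e:pack} follows from $W(B)\le\ell$.)

We use coordinates $(u,v)$, with $u$ pointing right and $v$ pointing down. Consider the strip $0\le v\le h$, where $h\ge64$. Parallel lines $u=tv+\mathrm{const}$, spaced $\sqrt{1+t^2}$ apart horizontally, cut it into congruent bars $B_t$ of length $\ell=h\sqrt{1+t^2}$ and skew $t$. As $t$ runs from $0$ to $2h^{-1/2}\le\frac14$, the length grows from $h$ to $\sqrt{h^2+4h}\ge h+\frac32$. Hence each of $\ell-t$ and $\ell+t$ passes through an integer, and \eqref{e:pack}, \eqref{e:cover} give
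\begin{align}
W(B_t)&\le t\quad\text{for some }t\in[0,2h^{-1/2}],\label{e:strip}\\
W'(B_t)&\le t\quad\text{for some }t\in[0,2h^{-1/2}].\label{e:stripc}
\end{align}

\section{Packing Waste Problem}

Let
\[
T(h,a,t)=\{(u,v):0\le v\le h,\ 0\le u\le a+tv\}
\]
be the right trapezoid with height $h$, top edge $a$ and bottom edge $a+th$. The three shapes of \cite{WDL} are the following.

\begin{description}
\item[Type 1 shape] $T_1$ is an $x\times x'$ rectangle, where $x^{3/4}\le x'\le cx$ and $c\le7$.
\item[Type 2 shape] $T_2=T(x,a,\tan\theta)$, where $a\sim2x^{1/2}$ and $0<\theta<\sqrt2\,x^{-1/2}$.
\item[Type 3 shape] $T_3=T(h,a,\tan\theta)$, where $h\sim\frac12x^{1/2}$, $a\sim x^{1/3}$ and $0<\theta<\sqrt2\,x^{-1/2}$.
\end{description}
Our Type 3 includes both values $a=\lfloor x^{1/3}\pm\sqrt2\,x^{1/6}\rfloor$ used in \cite{WDL}. Types 2 and 3 are defined by asymptotic relations, so statements about them refer to sufficiently large $x$.

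\begin{thm}\label{t:1}
The three shapes satisfy
\begin{enumerate}[(i)]
\item $W(T_1)\le(51+2c)\,x^{5/8}$,
\item $W(T_2)\le 6x^{5/6}$,
\item $W(T_3)\le 7x^{1/3}$.
\end{enumerate}
In particular, $W(x)\le53x^{5/8}$ for all $x\ge1$.
\end{thm}

The corresponding constants in \cite{WDL} are $(15+c)\sqrt2+38$, $\frac{19}2+\frac72\sqrt2$ and $\frac{19}4+\frac74\sqrt2$, each larger than the one above. All three parts come from one estimate, which is proved at the end of this section.

\begin{lem}\label{l:1}
Let $N\ge4$ be an integer, $h>0$, $a\ge N$ and $0\le t\le(2N+1)^{-1/2}$. Then
\begin{equation}\label{e:main}
W\bigl(T(h,a,t)\bigr)\le(h+a)\Bigl(\frac2{\sqrt N}+3Nt\Bigr)+2N+3(a+th).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:1}]
(i) If $x<256$, the upright grid wastes at most $x+x'\le(8+8c)x^{5/8}$, which is enough since $c\le7$.

Let $x\ge256$ and $m=x^{3/4}$, so that $m\ge64$ and $x\ge4m$. Choose $h_1,h_2\in[m,m+1)$ such that $x'-h_1$ and $x-h_2$ are integers. Cut $T_1$ into a possibly empty integer rectangle $(x-h_2)\times(x'-h_1)$ and two rectangles of sizes $(x-h_2)\times h_1$ and $x'\times h_2$. Each of the last two has size $L\times h$ with $m\le h<m+1$ and $L\ge m\ge h/2$.

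For such a rectangle put $y=h^{1/6}\ge2$ and $N=\lfloor y^2\rfloor\ge\frac45y^2$, and take $t\le2y^{-3}$ from \eqref{e:strip}. Since $2N+th\le2y^2+2y^3\le h/2\le L$, we can write
\[
L=2a+th+q\sqrt{1+t^2},\qquad q\in\mathbb Z,\quad 0\le q\le L,\quad N\le a<N+1.
\]
Thus the rectangle consists of $q$ bars $B_t$ between two copies of $T(h,a,t)$. The bars waste at most $qt\le2Lm^{-1/2}$ in total. Lemma \ref{l:1} applies because $(2N+1)t^2\le4(2y^2+1)y^{-6}<1$, and it gives
\[
W\bigl(T(h,a,t)\bigr)\le(y^6+y^2+1)\frac{\sqrt5+6}{y}+6y^3+5y^2+3\le12y^5=12h^{5/6}.
\]
For the second inequality, divide by $y^5$ to see that $y=2$ is the worst case; there the left side is below $356$ and the right side is $384$. Summing over the two rectangles,
\[
W(T_1)\le2(x+x')m^{-1/2}+48(m+1)^{5/6}\le(2+2c)x^{5/8}+49x^{5/8}.
\]
The square is the case $x'=x$, $c=1$.

(ii) Take $N=\lfloor x^{1/3}/4\rfloor$ and $t=\tan\theta$. For large $x$ the lemma applies, and $2/\sqrt N+3Nt\le5.1x^{-1/6}$ because $4+\frac34\sqrt2<5.1$. Hence $W(T_2)\le5.1x^{5/6}+O(x^{1/2})\le6x^{5/6}$.

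(iii) The same choice gives $W(T_3)\le\bigl(\frac{5.1}2+\frac12+3+o(1)\bigr)x^{1/3}\le7x^{1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:1}]
Write $T=T(h,a,t)$ and $b=a+th$. Define the acute angle $\alpha$ and the number $\tau$ by
\[
\sec\alpha=1+\frac1N,\qquad \tau=\tan\alpha=\frac{\sqrt{2N+1}}N\le\frac3{2\sqrt N}\le\frac34 .
\]
The hypothesis on $t$ gives $t\le\tau$ and $t\tau\le1/N$. So $\rho=\cos\alpha+t\sin\alpha=(1+t\tau)\cos\alpha$ lies between $\cos\alpha$ and $1$. We dissect a region $U\supset T$ into bars, as in Fig.~\ref{f:1}, and apply \eqref{e:pack} to each bar.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.36cm,y=-0.36cm]
\foreach \z in {0,...,14}
  \draw (0,{1.25*\z}) -- ({5.5814+0.11628*\z},{-4.186+1.16279*\z});
\draw (0,0)--(0,17.5);
\draw (5.5814,-4.186)--(7.2093,12.093);
\foreach \k/\p/\q in {1/0/5,2/2/5,3/4/5,1/7/12,2/9/12,3/10/12}
  \filldraw[fill=gray!40]
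   ({\k-1},{1.25*\p-0.75*\k+0.75}) -- ({\k},{1.25*\p-0.75*\k}) --
   ({\k},{1.25*\q-0.75*\k}) -- ({\k-1},{1.25*\q-0.75*\k+0.75}) -- cycle;
\draw[very thick,dashed] (0,0)--(6,0)--(6.8,8)--(0,8)--cycle;
\node[left] at (0,0) {$v=0$};
\node[left] at (0,8) {$v=h$};
\node[right] at (5.7,-3.6) {$U_1$};
\node[right] at (7.2,11.5) {$U_J$};
\end{tikzpicture}
\caption{The region $U$ cut into tilted bars (white) and upright bars (grey), for $N=4$, $h=8$, $a=6$, $t=0.1$. The trapezoid $T$ is dashed.}\label{f:1}
\end{figure}

1) \emph{Bands.} Let $K=\{(u,v):0\le u\le a+tv\}$ be the wedge obtained by extending the left and right sides of $T$. Put $z=u\sin\alpha+v\cos\alpha$ and $J=\lfloor h+a\rfloor$, and let
\[
U_j=K\cap\{j-1\le z\le j\},\qquad U=U_1\cup\dots\cup U_J.
\]
On $T$ we have $0\le z\le a\sin\alpha+\rho h\le\frac35a+h\le J$, as $a\ge4$. Hence $T\subset U\subset K$.

The line at level $z\ge0$ has the unit speed parametrization $r\mapsto(r\cos\alpha,\ z\sec\alpha-r\sin\alpha)$. It lies in $K$ exactly for $0\le r\le(a+tz\sec\alpha)/\rho$, a range of length at least $a\ge N$. So each band $U_j$ is a bar, and the lengths $\ell_j$ of these bars satisfy
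\begin{equation}\label{e:step}
0\le\ell_j-\ell_{j-1}=\frac{t\sec\alpha}{\rho}\le t\sec^2\alpha\le\frac{25}{16}\,t .
\end{equation}
The ends of $U_j$ make angles $\alpha$ and $\alpha-\arctan t\in[0,\alpha]$ with the normal $(\sin\alpha,\cos\alpha)$, so the skew is at most $\tau$.

2) \emph{Tilted bars.} Define
\begin{equation}\label{e:k}
n_j=\lfloor N(\ell_j-\tau)\rfloor,\qquad k_j=n_j\bmod N\in\{0,\dots,N-1\},
\end{equation}
and cut $U_j$ along the vertical line $u=k_j$. The cut is at $r=k_j\sec\alpha<N$, so it misses the right end of $U_j$. The part to the right of the cut is a bar of skew at most $\tau$ and length $\lambda_j=\ell_j-k_j-k_j/N$. Now
\[
\lambda_j-\tau\equiv\ell_j-\tau-\frac{n_j}N\pmod 1,\qquad 0\le\ell_j-\tau-\frac{n_j}N<\frac1N .
\]
By \eqref{e:pack}, each of these $J$ bars wastes at most $\tau+1/N\le2/\sqrt N$.

3) \emph{Upright bars.} The part of $U_j$ to the left of the cut consists of the cells
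\[
\{i-1\le u\le i,\ j-1\le z\le j\},\qquad 1\le i\le k_j .
\]
For each $i$, merge every maximal run of cells with consecutive $j$. A run is an upright bar of skew $\tau$, so by \eqref{e:pack} it wastes at most $\tau+1\le\frac74$.

Exactly $k_1$ runs start in $U_1$, and $\max(k_j-k_{j-1},0)$ runs start in $U_j$ for $j\ge2$. The sequence $n_j$ is nondecreasing, hence so is $n_j-k_j=N\lfloor n_j/N\rfloor$. Therefore $\max(k_j-k_{j-1},0)\le n_j-n_{j-1}$, and by \eqref{e:step} the number of runs is at most
\[
N-1+n_J-n_1\le N+N(\ell_J-\ell_1)\le N+\tfrac{25}{16}NJt .
\]
Together the runs waste at most $2N+3NJt$. Adding the tilted bars, we obtain
\begin{equation}\label{e:U}
W(U)\le(h+a)\Bigl(\frac2{\sqrt N}+3Nt\Bigr)+2N .
\end{equation}

4) \emph{Trimming.} From an optimal packing of $U$, discard the squares not contained in $T$. Each of them lies in $K$, so it has a point with $v<0$ or $v>h$. The points of $T$ that become uncovered are thus within $\sqrt2$ of the line $v=0$ or the line $v=h$, and their area is at most $2\sqrt2\,b$. Hence $W(T)\le W(U)+3b$, and \eqref{e:main} follows.
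\end{proof}

\section{Covering Waste Problem}

The same bounds hold for covering. Since $W'(x)\to1$ as $x\to0$, very small $x$ must be excluded.

\begin{thm}\label{t:2}
Let $x\ge1$. The three shapes satisfy
\begin{enumerate}[(i)]
\item $W'(T_1)\le(51+2c)\,x^{5/8}$,
\item $W'(T_2)\le 6x^{5/6}$,
\item $W'(T_3)\le 7x^{1/3}$,
\end{enumerate}
where, as before, (ii) and (iii) refer to large $x$. In particular, $W'(x)\le53x^{5/8}$.
\end{thm}

\begin{proof}
We first prove Lemma \ref{l:1} with $W'$ in place of $W$, following the same four steps.

1) The bands $U_j$ are unchanged.

2) In \eqref{e:k}, take $n_j=\lceil N(\ell_j+\tau)\rceil$ instead, again with $k_j=n_j\bmod N$. Then
\[
-\lambda_j-\tau\equiv\frac{n_j}N-\ell_j-\tau\pmod1,\qquad0\le\frac{n_j}N-\ell_j-\tau<\frac1N .
\]
By \eqref{e:cover}, each tilted bar has $W'\le\tau+1/N\le2/\sqrt N$.

3) By \eqref{e:cover}, each upright bar has $W'\le\frac74$. The count of runs used only that $n_j$ is nondecreasing and that $n_J-n_1\le N(\ell_J-\ell_1)+1$. Both facts remain true, so \eqref{e:U} holds for $W'(U)$.

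4) From an optimal covering of $U$, discard the squares that miss $T$. The others cover $T$ and lie in the slab $-\sqrt2\le v\le h+\sqrt2$. The part of $K$ in this slab has area $S(T)+\sqrt2(a+b)\le S(T)+3b$. The discarded squares cover the part of $U$ outside the slab, so there are at least $S(U)-S(T)-3b$ of them. Hence $W'(T)\le W'(U)+3b$, which gives \eqref{e:main} for $W'$.

For $1\le x<256$, the upright grid gives
\[
W'(T_1)\le x+x'+1\le(9+8c)x^{5/8}\le(51+2c)x^{5/8}.
\]
The rest of the proof of Theorem \ref{t:1} used only subadditivity, the vanishing of $W$ on integer rectangles, \eqref{e:strip} and \eqref{e:main}. With \eqref{e:stripc} in place of \eqref{e:strip}, it applies word for word to $W'$.
\end{proof}

\end{document}
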